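# The capacity region of the Gaussian interference channel with destination cooperation to within three bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prabhakaran and Viswanath determined the sum capacity of the two-user Gaussian interference channel with in-band, full-duplex destination cooperation to within 43 bits, assuming that the two cooperation links are equally strong. We determine the whole capacity region to within 3 bits per user, for arbitrary values of all six channel gains. In particular, the sum capacity is determined to within 6 bits.

## 1. Model, previous results and main theorem

Throughout, $\{i,j\}=\{1,2\}$ and logarithms are to base 2. Source $i$ encodes a uniform message $w_i$ into $X_i$, and the two messages are independent. Destination $i$ must decode $w_i$. It receives
$$Y_i=a_iX_i+b_jX_j+c_jW_j+Z_i$$
and transmits $W_i$, a deterministic function of its strictly past observations. The noises are independent and i.i.d. $\mathcal{CN}(0,1)$. Each of the four inputs has average power at most 1. The capacity region $\mathcal C$ is the closure of the set of achievable rate pairs. Put
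$$S_i=|a_i|^2,\qquad I_i=|b_i|^2,\qquad C_i=|c_i|^2,\qquad \Delta=|a_1a_2-b_1b_2|^2 .$$
Each gain is indexed by its transmitter. By rotating the inputs we may assume $b_i,c_i\ge0$.

**Previous results.** Høst-Madsen [2] gave inner and outer bounds for this channel. Prabhakaran and Viswanath [1, Theorem 2] found the sum capacity to within 43 bits when $C_1=C_2$. To my knowledge, this is still the best general approximation for the model. Tuninetti [3] extended some of their sum-rate bounds to general memoryless cooperative channels.

More is known for neighbouring models.

- Without cooperation, the Han–Kobayashi scheme [4] is within one bit of the capacity region [5].
- When the destinations confer over separate noiseless links, Wang and Tse [6] found the region to within two bits per user. See [7] for multiple antennas. In that model the cooperation signals do not compete with the sources' signals at the destinations, as they do here.
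- Bounds on $2R_1+R_2$ for unilateral *source* cooperation appear in [8].

**The region.** Define
$$\psi(E,C)=\log\bigl(1+(\sqrt E+\sqrt C)^2\bigr),\qquad \sigma_i=\min\{1,(1+C_i)/I_i\},$$
$$M_i(x,x')=1+x(S_i+I_i)+x'(S_j+I_j)+xx'\Delta ,$$
where $\sigma_i=1$ if $I_i=0$. Let
$$
\begin{aligned}
d_i&=\min\{\log(1+S_i+I_i),\ \psi(S_i,C_j)\}, & s_i&=\log\Bigl(1+\frac{S_i}{1+I_i}\Bigr),\\
g_i&=\psi(S_i+I_j,C_j), & e_i&=\psi(\sigma_iS_i+I_j,C_j),\\
m&=\log M_1(1,1), & m_i&=\log M_i(\sigma_i,1).
\end{aligned}
$$
Let $\mathcal R$ be the set of nonnegative pairs $(R_1,R_2)$ such that, for both choices of $(i,j)$,
$$R_i\le d_i,\tag{1}$$
$$R_1+R_2\le\min\bigl\{m,\ s_i+g_j,\ e_1+e_2,\ \tfrac12(m_i+g_i+e_j)\bigr\},\tag{2}$$
$$2R_i+R_j\le g_i+\min\{s_i+e_j,\ m_j\}.\tag{3}$$

> **Theorem.** For all complex channel gains, $\mathcal C\subseteq\mathcal R$. Conversely, if $(R_1,R_2)\in\mathcal R$, then $\bigl((R_1-3)^+,(R_2-3)^+\bigr)\in\mathcal C$. In particular, the sum capacity is within 6 bits of $\max_{\mathcal R}(R_1+R_2)$.

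This improves [1, Theorem 2] in three ways.

1. It gives the whole region, not only the sum capacity.
2. It allows $C_1\ne C_2$, which covers one-way cooperation and unequal destination powers.
3. It reduces the sum-capacity gap from 43 bits to 6.

The bounds (3) cannot be omitted, even when $C_1=C_2$. Take $S_i=\tau^5$, $I_i=\tau^2$, $C_i=\tau$ with $\tau\to\infty$, the Gaussian version of Example 1 in [1]. In units of $\log\tau$, the capacity region converges to
$$R_i\le5,\qquad R_1+R_2\le 8,\qquad 2R_i+R_j\le12 .$$
The pair $(5,3)$ satisfies the individual and sum-rate bounds but lies outside this region.

**Method and credit.** The converse uses the dummy-channel genie of [1], and its weighted bounds are in-band analogues of those in [5, 6]. The code combines rate splitting [4], anticausal precoding for interference neutralization [1] (see also [9]), and quantize-map-forward relaying [10, 11].

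The main new ingredient is a way to do the last two together without any decoding before relaying. A source and its own destination impose congruences modulo the *same* random lattice. The other destination subtracts the two congruences, which removes the private signal from the relayed observation.

The analysis adapts the change-of-measure method of [12] to dithered discrete Gaussian sampling (see [13]). As in [10], submodularity handles cuts that vary from block to block. The only non-elementary result used is Siegel's mean value theorem [14].

**Convention.** Lebesgue measure on $\mathbb C$ is divided by $\pi e$. All densities, volumes and differential entropies refer to this measure. Thus $\mathcal{CN}(0,v)$ has entropy $\log v$.

## 2. Converse

Consider codes of length $n$ with vanishing error probability. We suppress the $o(n)$ terms from Fano's inequality. For a random sequence $V$, write $\|V\|^2=\frac1n\sum_t\operatorname{Var}V_t$. This defines a seminorm, and $h(V)\le n\log\|V\|^2$. The same entropy bound holds for vector sequences, with the determinant of the average covariance in place of $\|V\|^2$.

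Put
$$O_i=Y_i-c_jW_j=a_iX_i+b_jX_j+Z_i .$$
By induction on time, $(Y_1,Y_2)$ is a function of $(O_1,O_2)$. The usual multiple-access bounds therefore give $R_i\le\log(1+S_i+I_i)$ and $R_1+R_2\le m$.

Each output contains fresh noise, so $h(Y_i|w_1,w_2)\ge0$. Hence
$$nR_i\le I(w_i;Y_i|w_j)\le h(a_iX_i+c_jW_j+Z_i)\le n\psi(S_i,C_j).$$
This proves (1).

Now define $u_i=\frac1n h(Y_j|w_j)$. We claim that
$$
\begin{aligned}
&\text{(a}_i)\quad R_i-u_i\le s_i, &&\text{(b}_i)\quad R_i+u_j\le g_i,\\
&\text{(c}_i)\quad R_i-u_i+u_j\le e_i, &&\text{(d}_i)\quad R_1+R_2-u_i\le m_i .
\end{aligned}\tag{4}
$$

*Proof of (a).* Since $h(Y_1,Y_2|w_1,w_2)=0$, we have $nR_i\le h(Y_1,Y_2|w_j)$. The past outputs and $w_j$ determine $W_{1,t}$, $W_{2,t}$ and $X_{j,t}$. The chain rule thus gives
$$nR_i\le h(Y_j|w_j)+\sum_t h(a_iX_{i,t}+Z_{i,t}\mid b_iX_{i,t}+Z_{j,t})\le nu_i+ns_i .$$
For the last step, subtract $a_ib_i/(1+I_i)$ times the conditioning variable. What remains has average variance at most $1+S_i/(1+I_i)$.

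*Proof of (b).* We have $nR_i\le h(Y_i)-nu_j$. Independence of the sources gives $\|a_iX_i+b_jX_j\|^2\le S_i+I_j$. The noise is independent of the current inputs, so the triangle inequality gives $h(Y_i)\le ng_i$.

*Proof of (c) and (d).* Run a second copy of the system, marked by primes, with the same $w_i$ but with an independent message $w_j'$ and independent noises. Let $\Gamma=(w_j',Y_j')$. Then $(w_i,\Gamma)$ is independent of $(w_j,Z_1,Z_2)$, and
$$I(w_1,w_2;\Gamma)=I(w_i;\Gamma)=I(w_i;Y_j|w_j)\le nu_i .$$
Let $\hat X=0$ if $\sigma_i=1$, and $\hat X=(Y_j'-a_jX_j')/b_i$ otherwise. This is a function of $\Gamma$. Put $\tilde X=X_i-\hat X$. In the second case $\tilde X=-(c_iW_i'+Z_j')/b_i$, so $\|\tilde X\|^2\le\sigma_i$ in both cases. Also, $\tilde X$ is independent of $(X_j,Z_1,Z_2)$. Therefore
$$nR_i\le nu_i+I(w_i;Y_i|\Gamma)\le nu_i+h(Y_i-a_i\hat X)-h(Y_i|w_i)\le n(u_i+e_i-u_j)$$
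and
$$n(R_1+R_2)\le nu_i+h(O_i-a_i\hat X,\ O_j-b_i\hat X)\le n(u_i+m_i).$$
This proves (4).

The remaining three bounds in (2) are the sums $(\mathrm a_i)+(\mathrm b_j)$, $(\mathrm c_1)+(\mathrm c_2)$ and $(\mathrm d_i)+(\mathrm b_i)+(\mathrm c_j)$. The two bounds in (3) are $(\mathrm a_i)+(\mathrm b_i)+(\mathrm c_j)$ and $(\mathrm b_i)+(\mathrm d_j)$. Hence $\mathcal C\subseteq\mathcal R$. ∎

## 3. Splitting the rates

From now on, fix $(R_1,R_2)\in\mathcal R$. Since $\sigma_i\ge1/(1+I_i)$, the definitions give
$$s_i\le\log(1+\sigma_iS_i)\le e_i,\qquad \max\{m-m_i,\ g_i-e_i\}\le\log\frac1{\sigma_i}\le\log(1+I_i).\tag{5}$$

**Lemma 1.** We can write $R_i=p_i+v_i$ with $p_i,v_i\ge0$ and
$$p_i\le s_i,\quad R_i+v_j\le g_i,\quad p_i+v_j\le e_i,\quad p_i+R_j\le m_i,\quad v_i\le\log(1+I_i).\tag{6}$$

*Proof.* Set
$$l_i=\max\{0,\ R_i-s_i,\ R_1+R_2-m_i\},\qquad v_i=\max\{l_i,\ l_j+R_i-e_i\},\qquad p_i=R_i-v_i .$$
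The first and fourth inequalities of (6) follow from $v_i\ge l_i$.

The third says $v_j\le v_i+e_i-R_i$. It holds for the entry $l_j$ of $v_j$ by the definition of $v_i$. It holds for the entry $l_i+R_j-e_j$ because $R_1+R_2\le e_1+e_2$.

For the second, we check both entries of $v_j$.

- The three cases of $l_j\le g_i-R_i$ follow respectively from $d_i\le g_i$, from (2), and from (3).
- The three cases of $l_i+R_j-e_j\le g_i-R_i$ follow respectively from $R_1+R_2\le s_j+g_i\le e_j+g_i$, from (3), and from the last bound in (2).

It remains to show $v_i\le\min\{R_i,\log(1+I_i)\}$. We have $l_i\le R_i$ because $R_j\le d_j\le m_i$. We have $l_i\le\log(1+I_i)$ by (5) and because $d_i-s_i\le\log(1+I_i)$. Next, $l_j\le\log(1+I_j)\le e_i$, so $l_j+R_i-e_i\le R_i$. Finally, $l_j+R_i-e_i\le g_i-e_i\le\log(1+I_i)$. ∎

## 4. Random lattices

Fix $\delta>0$ and let $\nu=2^{-n\delta}$. A *random lattice* is a Haar-distributed real lattice of covolume $\nu$ in $\mathbb C^n$ or $\mathbb C^{2n}$. Siegel's theorem [14] states that, for measurable $\Psi\ge0$,
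$$\mathbb E\sum_{\lambda\in\Lambda\setminus\{0\}}\Psi(\lambda)=\nu^{-1}\int\Psi .$$
Apply it to each factor of a product $\mathcal L$ of $r$ independent random lattices. For a fixed point $\theta=(\theta_1,\dots,\theta_r)$ we get
$$\mathbb E\sum_{\theta'\in\theta+\mathcal L}\Psi(\theta')=\sum_{\mathcal A\subseteq\{1,\dots,r\}}\nu^{-|\mathcal A^c|}\int\Psi(\theta_{\mathcal A},\theta'_{\mathcal A^c})\,d\theta'_{\mathcal A^c}.\tag{7}$$
If some components of the coset are instead uniformly random, the same formula holds with those components excluded from $\mathcal A$.

**Lemma 2.** Let $V$ have $n$ or $2n$ i.i.d. $\mathcal{CN}(0,v)$ coordinates, with $v\ge1$ fixed. The total variation distance between $V\bmod\Lambda$ and the uniform law, averaged over the random lattice $\Lambda$, tends to $0$ as $n\to\infty$.

*Proof.* Let $\varphi$ be the density of $V$, and let $\varphi_0=\varphi\,1\{\varphi\le2^{n\delta/2}\}$. By the law of large numbers, $q=\int\varphi_0\to1$. The periodization $\bar\varphi_0$ satisfies
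$$\int_{\text{torus}}(\bar\varphi_0-q/\nu)^2=\sum_{\lambda\in\Lambda}\int\varphi_0(x)\varphi_0(x+\lambda)\,dx-q^2/\nu .$$
By Siegel's theorem, the mean of this quantity is $\int\varphi_0^2\le2^{n\delta/2}$. Cauchy–Schwarz gives $\mathbb E\|\bar\varphi_0-q/\nu\|_1\le2^{-n\delta/4}$. Undoing the truncation adds at most $2(1-q)$. ∎

To draw a Gaussian vector *conditioned on a coset* means to choose a point of the coset with probability proportional to the Gaussian density.

## 5. The code

### 5.1 Parameters and a Gaussian model

Each user $i$ is assigned one of three modes, using the number $p_i$ from Lemma 1. In the table we omit the subscript $i$ and write $J=\sigma I=\min\{I,1+C\}$.

| Mode | Condition | $\rho$ | $\alpha$ | $\beta$ | $\chi$ | $\gamma^2$ | $\mu^2$ |
|---|---|---|---|---|---|---|---|
| 0 | $p\le3$ | $0$ | $0$ | $C$ | – | – | – |
| I | $p>3,\ C\le2I$ | $\sigma$ | $C$ | $0$ | $\frac{\sqrt{CJ}}{1+C}$ | $\frac{2S\sigma}{1+J+C}$ | – |
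| II | $p>3,\ C>2I$ | $\sigma=1$ | $I$ | $C-I$ | $1$ | $2^{p-1}$ | $2^{-p-1}S$ |

If $p>3$, then $p\le s$ gives
$$\frac S{1+I}\ge2^p-1\ge\frac78\,2^p .\tag{8}$$
In mode I we have $1+J+C\le3\sigma(1+I)$. Indeed, the left side is at most $1+3I$ if $\sigma=1$, and equals $2\sigma I$ otherwise. So $\gamma^2\ge\frac23\cdot\frac78\,2^p$ in mode I. Thus, in both modes I and II,
$$\gamma^2\ge2^{p-1}>4,\qquad \chi\le1 .\tag{9}$$

Take $k$ blocks of $n$ channel uses, indexed by $t=1,\dots,k$. In the *Gaussian model*, the vectors $U_i[t],P_i[t],A_i[t],B_i[t],Q_i[t],Z_i[t]$ are independent standard Gaussians in $\mathbb C^n$. Call this whole collection $\Omega$. Set
$$X_i=\sqrt{1-\rho_i}\,U_i+\sqrt{\rho_i}\,P_i,\qquad c_iW_i=\sqrt{\alpha_i}\,A_i+\sqrt{\beta_i}\,B_i,\tag{10}$$
with $W_i=0$ if $C_i=0$. Define $Y_i$ by the channel equation and $O_i=Y_i-c_jW_j$ as before.

In modes I and II, define
$$T_i=\frac{O_i}{a_i\sqrt{\sigma_i}}-P_i,\qquad H_i=A_i+\chi_iP_i,$$
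$$\Pi_i[t]=\gamma_iP_i[t]+\chi_iP_i[t+1],\qquad N_i[t]=\gamma_iT_i[t]-H_i[t+1].$$
Note that $T_i$ does not involve the private signal $P_i$.

In modes 0 and II, define $\Phi_i[t]=(F_i[t],B_i[t+1])$, where
$$F_i=Q_i+O_i\ \ \text{(mode 0)},\qquad F_i=Q_i+\mu_i(A_i+O_i/a_i)=Q_i+\mu_i(H_i+T_i)\ \ \text{(mode II)}.$$

Objects that a mode does not define are omitted everywhere below. The code uses $\Pi_i[t]$, $N_i[t]$ and $\Phi_i[t]$ only for $t<k$. For the analysis, we also define them at $t=k$ by reading $k+1$ as $1$.

Destination $i$ observes $Y_i$ rather than $O_i$. It therefore works with
$$N_i^*[t]=\frac{\gamma_iY_i[t]}{a_i\sqrt{\sigma_i}}-A_i[t+1]$$
and with $\Phi_i^*[t]$, which is $\Phi_i[t]$ with $Y_i$ in place of $O_i$. The key identity is
$$N_i[t]=N_i^*[t]-\Pi_i[t]-\frac{\gamma_ic_j}{a_i\sqrt{\sigma_i}}W_j[t].\tag{11}$$
Likewise, $\Phi_i^*[t]-\Phi_i[t]$ is a function of $W_j[t]$. Destination $j$ knows $W_j$, since it is its own transmission.

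### 5.2 The achievable rates

Write $D(\cdots)$ for the determinant of the covariance matrix of the listed variables. Fix destination $j$, and let $x\in[0,1]$ and $y\in\{0,1\}$.

Consider one scalar instance of the Gaussian model, with $X_j$ replaced by $\sqrt x\,X$ for a standard Gaussian $X$, and with $U_i$ replaced by $yU$. We omit the subscript $i$ on user $i$'s variables and write $Y$ for $Y_j$. Then
$$
\begin{aligned}
Y&=a_j\sqrt x\,X+b_i\bigl(y\sqrt{1-\rho}\,U+\sqrt\rho\,P\bigr)+\sqrt\alpha\,A+\sqrt\beta\,B+Z_j,\\
O&=b_j\sqrt x\,X+a_i\bigl(y\sqrt{1-\rho}\,U+\sqrt\rho\,P\bigr)+Z_i .
\end{aligned}
$$
The variables $T,H,F$ are defined as above. For $|z|=1$, put $N=\gamma T-zH$ and $\Phi=(F,B)$. Let $\langle\cdot\rangle$ denote the average over $z$ on the unit circle.

A *cut* is a subset $\mathcal S$ of those of $N,\Phi$ that user $i$'s mode defines, **with $N\notin\mathcal S$ if $y=1$**. Define
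$$h_{\mathcal S}(x,y)=\langle\log D(Y,\mathcal S)\rangle,\qquad G_j(x,y)=\min_{\mathcal S}h_{\mathcal S}(x,y)-h^*,$$
where $h^*$ is $h_{\mathcal S}(0,0)$ for the largest cut.

**Proposition 3.** Let $v_i',p_i'\ge0$, with $p_i'=0$ if user $i$ is in mode 0. Suppose that, for both $j$ and both $y\in\{0,1\}$,
$$v_j'>0\ \Longrightarrow\ v_j'+p_j'+yv_i'<G_j(1,y),\tag{12}$$
$$p_j'>0\ \Longrightarrow\ p_j'+yv_i'<\min\{G_j(\sigma_j,y),\ \log\gamma_j^2+G_j(0,y)\}.\tag{13}$$
Then $(v_1'+p_1',\,v_2'+p_2')\in\mathcal C$.

*Proof.* In Steps 1–3, $k$ and $\delta$ are fixed and $n\to\infty$.

**Step 1: encoding and relaying.** For each $i$ and each $t<k$, draw independent random lattices $\Lambda_{i,t}\subset\mathbb C^n$ and $\Lambda'_{i,t}\subset\mathbb C^{2n}$. Draw a uniform coset $\eta_i[t]$ of the first and a uniform coset $\eta_i'[t]$ of the second. All of these are known to every node.

Split message $i$ into a common part with $\lfloor2^{nkv_i'}\rfloor$ values and a private part with $\lfloor2^{nkp_i'}\rfloor$ values.

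- For each common value, independently draw a standard Gaussian $U_i$ and uniform cosets $\xi_i[t]$ of $\Lambda_{i,t}$, for $t<k$.
- Under that common value, for each private value, independently draw a standard Gaussian $P_i$ conditioned on $\Pi_i[t]\in\xi_i[t]$ for all $t<k$. That is, first draw $(\Pi_i[t])_{t<k}$ conditioned on the product coset, then draw $P_i$ given these values.

The codeword $X_i$ is given by (10).

Destination $i$ draws $A_i[1]$ and $B_i[1]$ as standard Gaussians. After each block $t<k$ it draws

- $A_i[t+1]$ as a standard Gaussian conditioned on $N_i^*[t]\in\eta_i[t]$, in modes I and II;
- $(Q_i[t],B_i[t+1])$ as a standard Gaussian conditioned on $\Phi_i^*[t]\in\eta_i'[t]$, in modes 0 and II.

It transmits $W_i$ as in (10). This rule is strictly causal.

**Step 2: change of measure.** Fix the transmitted messages. Consider the following *ideal experiment*. Draw $\Omega$ from the Gaussian model, independently of the lattices. Define $\eta_i$, $\eta_i'$ and the transmitted $\xi_i$ to be the cosets containing $N_i^*$, $\Phi_i^*$ and $\Pi_i$. Then draw all untransmitted codewords as in Step 1.

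Both experiments can be generated sequentially, starting with the lattices and the sources, and drawing each coset just before the Gaussian vector conditioned on it. They then differ only in the conditional laws of these cosets, which are uniform in the real experiment.

In the ideal experiment, given the past, $\eta_i[t]$ and $\eta_i'[t]$ are translates of the coset of a fresh standard Gaussian. Given $P_i[t+1],\dots,P_i[k]$, the coset $\xi_i[t]$ is a translate of the coset of $\gamma_iP_i[t]$. We therefore reveal the $\xi_i[t]$ in decreasing order of $t$. At most $6k$ applications of Lemma 2 show that the two experiments are at total variation distance $o(1)$.

It thus suffices to bound the error probability in the ideal experiment.

**Step 3: decoding.** If user $j$ is in mode I or II, let $f$ be the density of $(\Pi_j[t])_{t<k}$, and let $\bar f(\xi)=\sum_{\pi\in\xi}f(\pi)$. Call a common value of user $j$ *good* if its coset satisfies $\nu^{k-1}\bar f(\xi_j)\ge1/n$. The transmitted coset has density $\bar f$ on a torus of volume $\nu^{k-1}$. So the transmitted value is good with probability at least $1-1/n$. In mode 0, call every value good.

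Let $\Theta=(N_i[t],\Phi_i[t])_{t<k}$, and write $\mathsf p$ for densities in the Gaussian model. Given $(X_j,U_i)$, the vector $(Y_j,\Theta)$ has a nonsingular covariance. Indeed, taken in the order $B_i,N_i,F_i,Y_j$, its components contain the successive fresh Gaussians $B_i,Z_i,Q_i,Z_j$. Also, $(Y_j,\Theta)$ depends on $(U_j,P_j)$ only through $X_j$.

A *candidate* consists of a message of user $j$ with good common part, together with a common value of user $i$. It determines codewords $\hat X_j,\hat U_i$ and cosets $\hat\xi_i$. Using (11), $\hat\xi_i$, $\eta_i$, $\eta_i'$ and $W_j$, destination $j$ computes the coset of the product of user $i$'s lattices in which $\Theta$ would lie if the candidate were correct. It then computes the score
$$L=\sum_{\theta\text{ in that coset}}\mathsf p(Y_j,\theta\mid\hat X_j,\hat U_i).$$
It outputs user $j$'s message from a candidate of largest score. The correct candidate scores at least $\mathsf p(Y_j,\Theta|X_j,U_i)$.

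Consider a candidate whose message for user $j$ is wrong. Put $y=1$ if its common value for user $i$ is wrong, and $y=0$ otherwise. There are two cases.

- Case A: user $j$'s common part is wrong. Put $r=v_j'+p_j'+yv_i'$.
- Case B: user $j$'s common part is right and its private part is wrong. Put $r=p_j'+yv_i'$.

There are at most $2^{nkr}$ candidates of each type. Case A occurs only if $v_j'>0$, and case B only if $p_j'>0$.

Let $\mathcal K$ be the list containing $U_i$ if $y=0$, and $U_j$ in case B. Call the following variables *allowed*: the $\Phi_i[t]$; the $N_i[t]$ if $y=0$; and the $\Pi_j[t]$ in case B. Setting $L=0$ when the common part is not good, we claim
$$\mathbb E[L\mid\Omega]\le n\,2^{2kn\delta}\sum_{\mathcal B}\mathsf p(Y_j,\mathcal B\mid\mathcal K).\tag{14}$$
Here $\mathcal B$ ranges over all sets of allowed variables with $t<k$, and the densities are evaluated at the true values.

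To prove (14), first average over user $i$'s lattices and untransmitted cosets. These are independent of $(\Omega,\hat X_j,\hat U_i)$. If $y=0$, the coset in the score is the one containing $\Theta$. If $y=1$, its $N$-components are uniform instead. By (7), the average is at most
$$2^{2kn\delta}\sum_{\mathcal A}\mathsf p(Y_j,\Theta_{\mathcal A}\mid\hat X_j,\hat U_i),$$
where $\mathcal A$ ranges over sets of allowed components of $\Theta$.

If $y=1$, then $\hat U_i$ is an independent standard Gaussian. Averaging over it removes $U_i$ from the conditioning. It remains to average over $\hat X_j$.

In case A, the candidate's coset is uniform. On the good event, $\hat\Pi_j$ has density $f/(\nu^{k-1}\bar f)\le nf$. So the law of $\hat X_j$ on that event is at most $n$ times the standard Gaussian law. This is trivially true in mode 0 as well, and (14) follows.

In case B, $\hat\Pi_j$ lies in the coset of the true $\Pi_j$. On the good event, it takes each value $\pi$ in that coset with probability at most $n\nu^{k-1}f(\pi)$. Apply (7) to user $j$'s lattices. The factor $\nu^{k-1}$ absorbs all the negative powers of $\nu$. So the averaged law of $\hat P_j$ on the good event is at most
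$$n\sum_{\mathcal A'\subseteq\{1,\dots,k-1\}}\mathsf p(\Pi_{j,\mathcal A'})\operatorname{Law}(P_j\mid\Pi_{j,\mathcal A'}).$$
Integrating against this measure gives the terms $n\,\mathsf p(Y_j,\Theta_{\mathcal A},\Pi_{j,\mathcal A'}|\mathcal K)$. This proves (14).

By Markov's inequality, the error probability at destination $j$ is at most
$$\frac1n+\mathbb E\min\Bigl\{1,\ \sum_{\text{types}}\sum_{\mathcal B}n\,2^{nk(r+2\delta)}\,\frac{\mathsf p(Y_j,\mathcal B|\mathcal K)}{\mathsf p(Y_j,\Theta|X_j,U_i)}\Bigr\}.$$
The number of terms does not depend on $n$, and the $n$ coordinates of $\Omega$ are i.i.d. By the law of large numbers, this bound tends to zero provided that, for every type and every $\mathcal B$,
$$k(r+2\delta)<h(Y_j,\mathcal B|\mathcal K)-h(Y_j,\Theta|X_j,U_i).\tag{15}$$
The entropies in (15) are those of the $k$-block Gaussian model with $n=1$.

**Step 4: reduction to cuts.** Now let $\mathcal B$ also contain allowed variables with $t=k$. This can only lower the minimum of $h(Y_j,\mathcal B|\mathcal K)$. All these entropies are finite, by the nonsingularity argument of Step 3 and because $\gamma_j>\chi_j$ makes the cyclic map $P_j\mapsto\Pi_j$ invertible.

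The function $\mathcal B\mapsto h(Y_j,\mathcal B|\mathcal K)$ is submodular and invariant under cyclic shifts of $t$. By submodularity, the union of two minimizers is a minimizer. So the union of all minimizers is a shift-invariant minimizer. We may therefore assume that $\mathcal B$ contains each of the sequences $N_i,\Phi_i,\Pi_j$ either entirely or not at all. Let $\mathcal S$ be the cut that records which of $N_i,\Phi_i$ it contains.

Apply the unitary discrete Fourier transform in $t$. The frequency components are independent, and the shift becomes multiplication by a $k$-th root of unity $z$. The covariance of $(Y,\mathcal S)$ in Section 5.2 is continuous in $z$, and positive definite by the same fresh-Gaussian argument. So the Riemann sums converge as $k\to\infty$:
$$
\frac1k h(Y_j,\mathcal B|\mathcal K)\longrightarrow
\begin{cases}
h_{\mathcal S}(1,y)&\text{in case A},\\
h_{\mathcal S}(\sigma_j,y)&\text{in case B, if $\mathcal B$ omits }\Pi_j,\\
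\log\gamma_j^2+h_{\mathcal S}(0,y)&\text{in case B, if $\mathcal B$ contains }\Pi_j .
\end{cases}
$$
The last line uses the chain rule, the fact that $\Pi_j$ determines $P_j$, and Jensen's formula $\langle\log|\gamma_j+\chi_jz|^2\rangle=\log\gamma_j^2$.

By compactness of the circle, the covariance of $(Y_j,N_i,\Phi_i)$ given $(X_j,U_i)$ has eigenvalues bounded below uniformly in $k$. So deleting $N_i[k]$ and $\Phi_i[k]$ raises the entropy by at most a constant. Thus
$$h(Y_j,\Theta|X_j,U_i)\le kh^*+o(k).$$
Consequently, (12) and (13) imply (15) for small $\delta$ and all large $k$.

**Step 5: power and derandomization.** Append one idle block. Let each node fall silent if its total energy would otherwise exceed $n(k+1)$. By (10), the law of large numbers and Step 2, this happens with probability $o(1)$. The power constraints now hold for every realization.

Fix the lattices, cosets, codebooks and the destinations' sampling seeds so that the average error probability is $o(1)$. The result is a deterministic code whose rates approach $\frac k{k+1}(v_i'+p_i')$. Let $k\to\infty$. ∎

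## 6. Evaluating the rates

**Lemma 4.** In every mode, for $x\in[0,1]$ and $y\in\{0,1\}$,
$$G_j(x,y)\ge\log(1+xS_j+yI_i)-2,\tag{16}$$
$$G_j(x,y)\ge\min\bigl\{\psi(xS_j+yI_i,C_i),\ \log M_j(x,1)-p_i,\ \log M_j(x,y)\bigr\}-3.\tag{17}$$

*Proof.* We again omit the subscript $i$. It suffices to show that $h^*\le2$ and that every cut satisfies:

- (i) $h_{\mathcal S}(x,y)\ge\log(1+xS_j+yI)$;
- (ii) $h_{\mathcal S}(x,y)+1$ is at least one of the three terms of the minimum in (17).

We use three elementary properties of $D$. It is unchanged by adding a multiple of one variable to another. It does not increase when an independent Gaussian ingredient is set to zero. For independent standard Gaussians $X,X',Z_i,Z_j$,
$$D\bigl(a_j\sqrt xX+b_i\sqrt{x'}X'+Z_j,\ \ b_j\sqrt xX+a_i\sqrt{x'}X'+Z_i\bigr)=M_j(x,x').$$

We also need, for any list $\mathcal V$ of variables not depending on $z$,
$$\max\{D(\mathcal V,\gamma T),\,D(\mathcal V,H)\}\le2^{\langle\log D(\mathcal V,N)\rangle}\le D(\mathcal V,\gamma T)+D(\mathcal V,H).\tag{18}$$
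To see this, note that by Cauchy–Binet, $D(\mathcal V,N)=|\mathbf u-z\mathbf v|^2$. Here $\mathbf u$ and $\mathbf v$ are vectors of minors with $|\mathbf u|^2=D(\mathcal V,\gamma T)$ and $|\mathbf v|^2=D(\mathcal V,H)$. The upper bound follows from concavity of the logarithm. For the lower bound, project $\mathbf u-z\mathbf v$ onto the direction of $\mathbf u$ or of $\mathbf v$. Then use Jensen's formula $\langle\log|c-zc'|\rangle=\log\max\{|c|,|c'|\}$.

Put $Y^\circ=Y-\sqrt\beta B$. If $\Phi\in\mathcal S$, we may replace $(Y,F,B)$ by $(Y^\circ,F)$ inside $D$.

**The empty cut.** In every mode,
$$D(Y)\ge1+xS_j+yI+C\ge2^{\psi(xS_j+yI,\,C)-1}.$$
This gives (i) and (ii).

**Mode 0.** Here $2^{h^*}=D(Z_j,Z_i+Q)=2$. For the cut $\{\Phi\}$,
$$D(Y^\circ,F)\ge D(Y^\circ,O)=M_j(x,y)\ge1+xS_j+yI,$$
which gives (i) and (ii).

**Mode I.** The only nonempty cut is $\{N\}$, and it has $y=0$. Then
$$Y=a_j\sqrt xX+\sqrt JP+\sqrt CA+Z_j,\qquad T=\frac{b_j\sqrt xX+Z_i}{a_i\sqrt\sigma},\qquad H=A+\chi P .$$
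At $x=0$,
$$D(Y,H)=1+\chi^2+(\sqrt J-\chi\sqrt C)^2=1+\frac J{1+C}\le2,$$
$$D(Y,\gamma T)=\frac{\gamma^2(1+J+C)}{S\sigma}=2 .$$
So $h^*\le2$ by (18). For general $x$,
$$D(Y,H)\ge1+xS_j,\qquad D(Y,\gamma T)\ge(1+J+C)\operatorname{Var}(\gamma T)=2(1+xI_j).$$
By (18), the first bound gives (i). The larger of the two is at least $M_j(x,0)/2$, which gives (ii).

**Mode II.** Here $\operatorname{Var}H=2$, $\beta\ge C/2$ and $\gamma^2\mu^2=S/4$. For either value of $y$,
$$Y^\circ=a_j\sqrt xX+\sqrt I\,H+Z_j,\qquad T=\frac{b_j\sqrt xX+Z_i}{a_i},\qquad F=Q+\mu(H+T).$$
At $x=0$, using $p>3$ and (8),
$$D(Y^\circ,H,F)=D(Z_j,H,Q+\mu T)=2+2^{-p}\le\tfrac{17}8,$$
$$D(Y^\circ,\gamma T,F)=\frac{\gamma^2}S(1+2I+2\mu^2)\le\tfrac87+\tfrac12 .$$
The sum is less than 4, so $h^*\le2$ by (18). Three nonempty cuts remain.

*Cut $\{\Phi\}$.* The noise $Q$ gives $D(Y^\circ,F)\ge D(Y^\circ)=1+xS_j+2I$, which proves (i). Setting $A=Q=0$ gives
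$$D(Y^\circ,F)\ge\frac{\mu^2}SM_j(x,1)=2^{-p-1}M_j(x,1),$$
which proves (ii).

*Cut $\{N\}$, with $y=0$.* We have $D(Y,H)=2(1+xS_j+\beta)\ge1+xS_j+C$. By (18), both (i) and (ii) follow as for the empty cut.

*Cut $\{N,\Phi\}$, with $y=0$.* We have $D(Y^\circ,H,F)\ge2(1+xS_j)$, and
$$D(Y^\circ,\gamma T,F)=\gamma^2D(Y^\circ,T,Q+\mu H)\ge\gamma^2\mu^2D(Y^\circ,T,H)=\tfrac12M_j(x,0).$$
By (18), these give (i) and (ii) respectively. ∎

## 7. Completion of the proof

Take $p_i,v_i$ from Lemma 1 and let $\varepsilon>0$. Put
$$R_i'=(R_i-3-\varepsilon)^+,\qquad p_i'=(p_i-3-\varepsilon)^+,\qquad v_i'=R_i'-p_i' .$$
Then $0\le v_i'\le v_i$, and $p_i'=0$ in mode 0. We verify the hypotheses of Proposition 3.

Suppose $v_j'>0$. Then $v_j'+p_j'=R_j-3-\varepsilon$. By (2), $R_j+v_i\le m-p_i$. Hence (17), together with (1) and (6), gives
$$
\begin{aligned}
G_j(1,0)&\ge\min\{d_j,\ m-p_i\}-3\ge R_j-3,\\
G_j(1,1)&\ge\min\{g_j,\ m-p_i\}-3\ge R_j+v_i-3 .
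\end{aligned}
$$
So (12) holds.

Suppose $p_j'>0$. Then $p_j'=p_j-3-\varepsilon$, and user $j$ is in mode I or II. Lemma 4, together with (5), (6) and (9), gives
$$
\begin{aligned}
G_j(\sigma_j,0)&\ge\log(1+\sigma_jS_j)-2\ge p_j-2,\\
G_j(\sigma_j,1)&\ge\min\{e_j,\ m_j-p_i\}-3\ge p_j+v_i-3,\\
\log\gamma_j^2+G_j(0,y)&\ge(p_j-1)+\log(1+yI_i)-2\ge p_j+yv_i-3 .
\end{aligned}
$$
So (13) holds.

Proposition 3 gives $(R_1',R_2')\in\mathcal C$. Since $\mathcal C$ is closed, letting $\varepsilon\to0$ gives $\bigl((R_1-3)^+,(R_2-3)^+\bigr)\in\mathcal C$. Together with Section 2, this proves the Theorem. ∎
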